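\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\Wb}{\mathscr{W}b}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\blow}{\beta^{\mathrm{low}}_{p,d}}
\newcommand{\ub}{\overline{\beta}}
\newcommand{\lb}{\underline{\beta}}

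\begin{document}
\title{The exact Wasserstein cost of importance sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\hat g_n$ be the self-normalized importance sampling measure for a target $g$, built from $n$ samples of a proposal $f$ in dimension $d\ge3$. For smooth densities on a cube, bounded above and below, Coste and Goldman placed $n^{p/d}\E\W_p^p(\hat g_n,g)$ asymptotically between two multiples of $\int gf^{-p/d}$. The two constants were conjectured to be equal, and this was known only for $p=2$. We prove the conjecture for every $p\ge1$. We then establish
\[
n^{p/d}\,\W_p^p(\hat g_n,g)\longrightarrow\beta_{p,d}\int gf^{-p/d}
\]
for rough densities, unbounded supports and heavy-tailed weights. The lower bound holds almost surely for all $f$ and $g$. For a class of targets that includes Gaussians and densities bounded above and below on a Lipschitz domain, and for $p>d/(d-1)$, the limit holds in probability for \emph{every} proposal. The threshold $d/(d-1)$ is sharp. At and below it, we find the optimal moment condition on the weights.
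\end{abstract}
\maketitle

\section{Introduction}

Let $g$ be a probability density on $\R^d$, the \emph{target}. A \emph{proposal} is a probability density $f$ that is positive almost everywhere on $\{g>0\}$. Set $w=g/f$ on $\{g>0\}$ and $w=0$ elsewhere. Then
\[
\int\varphi g=\E_{X\sim f}[w(X)\varphi(X)].
\]
Importance sampling (IS) estimates the left-hand side by averaging $w\varphi$ over samples of $f$. One usually divides by the average of $w$, so that the normalizing constant of $g$ is not needed. The estimator is then the integral of $\varphi$ against a random probability measure.

\begin{definition}
Let $(X_i)$ be iid with density $f$, and let $W_i=w(X_i)$. Set
\[
\mu_n=\frac1n\sum_{i=1}^nW_i\delta_{X_i},\qquad Z_n=\frac1n\sum_{i=1}^nW_i .
\]
The self-normalized IS measure is $\hat g_n=\mu_n/Z_n$, with $\hat g_n=\delta_0$ if $Z_n=0$.
\end{definition}

Coste and Goldman \cite{CG} studied the $p$-Wasserstein distance from $\hat g_n$ to $g$. For $d\ge3$, and densities on the unit cube that are bounded above and below and have bounded gradients, they proved that
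\begin{equation}\label{eq:CG}
\blow J\le\liminf_{n\to\infty}n^{p/d}\E\W_p^p(\hat g_n,g)\le\limsup_{n\to\infty}n^{p/d}\E\W_p^p(\hat g_n,g)\le\beta_{p,d}J,\qquad J=\int_{\{g>0\}}gf^{-p/d}.
\end{equation}
The constants come from the optimal matching problem, with and without a reservoir of mass on the boundary. Their equality was proved for $p=2$ in \cite{GHT}. The recent paper \cite{HW} leaves it open for all other $p$.

We prove that the constants are always equal, so that \eqref{eq:CG} is a limit. We then study how far this limit extends, in particular to the unbounded weights that \cite{CG} leaves as an open problem.

\section{Main result}

Throughout, $d\ge3$, $p\ge1$, $Q_R=(0,R)^d$, and
\[
s=\frac d{d-1}.
\]

\subsection{Asymptotic behavior of the Wasserstein distance}
For two measures of equal mass, $\W_p^p(\mu,\nu)$ is the infimum of $\int|x-y|^pd\Pi$ over their couplings $\Pi$. For an open cube $Q$, the boundary cost $\Wb_Q^p(\mu,\nu)$ of \cite{FG} is the same infimum over measures $\Pi$ on $\overline Q\times\overline Q$ whose marginals agree with $\mu$ and $\nu$ inside $Q$. If $\nu_n$ is the empirical probability measure of $n$ independent uniform points in $Q_1$, the constants in \eqref{eq:CG} are
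\[
\beta_{p,d}=\lim_{n\to\infty}n^{p/d}\E\W_p^p(\nu_n,\one_{Q_1}),\qquad\blow=\lim_{n\to\infty}n^{p/d}\E\Wb_{Q_1}^p(\nu_n,\one_{Q_1}).
\]
Both limits exist in $(0,\infty)$, see \cite{GT,CGPT}.

\begin{theorem}\label{thm:const}
For every $d\ge3$ and $p\ge1$, we have $\blow=\beta_{p,d}$.
\end{theorem}

For the upper bound we need mass to be able to travel through the target. The next definition is a weighted form of John's condition for domains.

\begin{definition}\label{def:access}
Let $A\ge1$ and $T>0$ be finite measurable functions on $\{g>0\}$. We call $g$ \emph{$(A,T)$-connected} if there is a ball $B_*$ with the following property. For almost every $x$ with $g(x)>0$ there are balls $B_x(t)=B(\gamma_x(t),\rho_x(t))$, $0\le t\le T(x)$, measurable in $(x,t)$ and Lipschitz in $t$, such that
\[
\gamma_x(0)=x,\qquad\rho_x(0)=0,\qquad B_x(T(x))=B_*,\qquad|\gamma_x'|+|\rho_x'|\le1,
\]
and, for every $t>0$, $\rho_x(t)>0$ and
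\begin{equation}\label{eq:access}
|B_x(t)|\,g(z)\ge\frac{g(x)\,t^d}{A(x)}\qquad\text{for almost every }z\in B_x(t).
\end{equation}
We call $g$ \emph{regular} if one can take $A$ bounded and $T(x)\le C(1+|x|)$.
\end{definition}

Regularity involves no continuity: it is preserved when $g$ is multiplied by a measurable function bounded above and below. We write $\asymp$ for equality up to such a factor.

\begin{lemma}\label{lem:examples}
The following densities are regular.
\begin{enumerate}
\item[(a)] $g\asymp\mathrm{dist}(\cdot,\partial\Omega)^a\one_\Omega$, where $a\ge0$ and $\Omega$ is a bounded John domain, for instance a bounded connected Lipschitz domain.
\item[(b)] $g\asymp h(\|x\|)$, where $\|\cdot\|$ is a norm, $h$ is positive and continuous on $[0,\infty)$, and $t^dh(t)$ is nonincreasing for large $t$. This covers Gaussian, Laplace and Student densities.
\end{enumerate}
Every log-concave density is $(A,T)$-connected with $A\le C(1+|x|)^d$ and $T\le C(1+|x|)$.
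\end{lemma}

Define
\[
\Phi_p(t)=\begin{cases}t^p&\text{if }p>s,\\ t^s\log(e+t)&\text{if }p=s,\\ t^s&\text{if }p<s.\end{cases}
\]

\begin{hypothesis}\label{hyp}
The target is $(A,T)$-connected, $\int g\,(A^2T)^p<\infty$, and $\int g\,\Phi_p\big((A^2/f)^{1/d}\big)<\infty$.
\end{hypothesis}

\begin{theorem}\label{thm:main}
For every target $g$ and every proposal $f$,
\begin{equation}\label{eq:liminf}
\liminf_{n\to\infty}n^{p/d}\W_p^p(\hat g_n,g)\ge\beta_{p,d}\int gf^{-p/d}\qquad\text{almost surely}.
\end{equation}
Under Hypothesis \ref{hyp},
\begin{equation}\label{eq:limit}
\lim_{n\to\infty}n^{p/d}\W_p^p(\hat g_n,g)=\beta_{p,d}\int gf^{-p/d}
\end{equation}
in probability. The convergence holds in $L^1$, hence in expectation, if in addition
\begin{equation}\label{eq:mom}
\int_{\{g>0\}}|x|^pf(x)\,dx<\infty .
\end{equation}
\end{theorem}

Condition \eqref{eq:mom} is automatic when $g$ has bounded support.

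\begin{corollary}\label{cor}
The limit \eqref{eq:limit} holds in probability, and under \eqref{eq:mom} in expectation, in each of the following cases.
\begin{enumerate}
\item[(a)] $g$ is regular with a finite $p$-th moment, $p>s$, and $f$ is \emph{arbitrary}. The limit may be $+\infty$.
\item[(b)] $g$ is regular with a finite $p$-th moment, $p\le s$, and $\int g\,\Phi_p(f^{-1/d})<\infty$.
\item[(c)] $g$ is log-concave, and $\int gf^{-q/d}<\infty$ for some $q>\max(p,s)$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (a) with $J=\infty$, use \eqref{eq:liminf} and Fatou's lemma. In all other cases Hypothesis \ref{hyp} holds. For (c), this follows from Lemma \ref{lem:examples} and H\"older's inequality, since $g$ has moments of all orders.
\end{proof}

It is natural to hope that (a) holds for all $p\ge1$. It does not, and the condition in (b) cannot be weakened.

\begin{theorem}\label{thm:sharp}
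Let $1\le p\le s$ and $g=\one_{Q_1}$. Let $f_0$ be any proposal on $Q_1$ with $\int_{Q_1}\Phi_p(f_0^{-1/d})=\infty$. There is a proposal $f$ on $Q_1$, equimeasurable with $f_0$, such that
\[
\limsup_{n\to\infty}n^{p/d}\E\W_p^p(\hat g_n,g)=\infty .
\]
\end{theorem}

The proposals $f$ and $f_0$ give the same law of the weights and the same $J$. This $J$ can be finite: take $f_0\propto x_1^{d-1}$ if $p<s$, and $f_0\propto(x_1\log^2(e/x_1))^{d-1}$ if $p=s$.

\subsection{Remarks}\leavevmode

\medskip\noindent\textbf{A.} Take the uniform target on the cube, and fix the law of the weight $W$ of a proposal on the cube. By the results above, $n^{p/d}\E\W_p^p$ has a finite limit for all proposals with this law if and only if
\[
\E W^{1+p/d}<\infty\quad(p>s),\qquad\E[W^s\log(e+W)]<\infty\quad(p=s),\qquad\E W^s<\infty\quad(p<s).
\]
When $p<d$, a finite variance is therefore not needed.

\medskip\noindent\textbf{B.} When $f=g$, the measure $\hat g_n$ is the usual empirical measure. Corollary \ref{cor} gives the limit $\beta_{p,d}\int g^{1-p/d}$ for every log-concave density and every $p<d$. For $s<p<d$, it gives this limit for every regular density with a finite $p$-th moment. An extension of this kind is suggested in \cite{CGPT}.

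\medskip\noindent\textbf{C.} Some geometric condition on $g$ is needed, even if its support is connected. Let $g$ be uniform on the cusp $\{0<x_1<1,\ |(x_2,\dots,x_d)|<x_1^2\}$, and let $S_k$ be the slice $h_k<x_1<2h_k$, where $h_k=4^{-k}$. For large $k$, let $f=f_k$ on $S_k$ with $|S_k|f_k^{-p/d}=k^{-2}$, and let $f$ be constant on the rest of the cusp. Then $J<\infty$. For $n=\lfloor1/(f_k|S_k|)\rfloor$, the slice contains no sample with probability at least $1/4$. Hence $n^{p/d}\E\W_p^p\ge ck^{-2}(h_k^d/|S_k|)^{p/d}\to\infty$.

\medskip\noindent\textbf{D.} Convergence in expectation needs a condition such as \eqref{eq:mom}. If $g$ is Gaussian and $\PP(|X_1|>R)\asymp1/\log R$ for large $R$, then $\E\min_{i\le n}|X_i|^p=\infty$, so the expected cost is infinite for every $n$.

\subsection{Asymptotically optimal sampling distribution}
In \cite{CG}, $J$ is minimized over $f$, and the minimizer is identified as the best proposal conditionally on Theorem \ref{thm:const}. The statement is now unconditional, and it holds for unbounded supports.

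\begin{proposition}
Let $g$ be log-concave, or let $g\asymp\one_\Omega$ for a bounded John domain $\Omega$. For every proposal, almost surely,
\[
\liminf_{n\to\infty}n^{p/d}\W_p^p(\hat g_n,g)\ge\beta_{p,d}\Big(\int g^{\frac d{d+p}}\Big)^{\frac{d+p}d}.
\]
For $f^*\propto g^{d/(d+p)}$, the right-hand side is the limit in $L^1$.
\end{proposition}

\begin{proof}
H\"older's inequality gives $\int g^{d/(d+p)}\le J^{d/(d+p)}$, with equality for $f^*$. The proposal $f^*$ satisfies \eqref{eq:mom} and Hypothesis \ref{hyp}. In the log-concave case, take $\max(p,s)<q<d+p$ in Corollary \ref{cor}(c).
\end{proof}

For a Gaussian target and $p\ge d$, the proposal $f^*$ thus achieves the rate $n^{-p/d}$, whereas exact samples from $g$ do not, since $\int g^{1-p/d}=\infty$.

\subsection{Proof outline}
Sections \ref{sec:upper} and \ref{sec:lower} prove an upper and a lower bound with two possibly different constants. Both use cubes containing a bounded expected number of points, where Lebesgue's differentiation theorem replaces smoothness. Section \ref{sec:equal} shows that the constants agree. There, a smooth fraction of each point is transported by a stationary plan, and the rest is treated as an importance sampling problem. Theorem \ref{thm:sharp} is proved in Section \ref{sec:sharp}, and the lemmas in Section \ref{sec:tech}. The appendices collect standard inequalities.

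\section{Related work and perspectives}

\subsection{Literature review}
The accuracy of IS for a single test function is analyzed in \cite{CD}. The Wasserstein point of view is due to \cite{CG}, and is carried over to path space in \cite{Co}.

For unweighted samples, bounds with two constants appear in \cite{BB,DSS} for $p<d/2$. The limit on the cube is obtained in \cite{GT} for all $p$, and radial densities on $\R^d$ are treated in \cite{CGPT}. Equality of the constants for $p=2$ is proved in \cite{GHT} by PDE methods; see \cite{Xu} for the bipartite analogue when $p=2$ and $d\ge5$. Huesmann and Wachtel \cite{HW} show for every $p$ that $\blow$ is the mean cost of the stationary transport problem of Huesmann and Sturm \cite{HS}. Our Lemma \ref{lem:stat} is one half of their result, and we prove it only for completeness. The new step is to return from a stationary plan to a true coupling on a cube.

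We borrow several ideas. The split into a local and a global cost follows \cite{GT,CG}. Cutting off a stationary field and absorbing the error by weak convergence is classical in homogenization \cite{JKO}. Solving divergence equations along John curves goes back at least to \cite{ADM}, and Lemma \ref{lem:hed} is a version of Hedberg's trick \cite{He}.

\subsection{Future work}
For $p\le s$, our condition is optimal among conditions on the law of the weights. We do not characterize the individual proposals for which \eqref{eq:limit} holds in that range. We also do not treat the random weights of annealed IS.

\section{Background and notation}

\subsection*{Notation}
We write $a\les b$ if $a\le Cb$ with $C$ depending only on the dimension and the exponents. Constants $C_M,C_\theta,\dots$ may also depend on the indicated parameter and on $g$. We identify densities with measures, and write $\|\mu\|$ for the total variation norm.

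\subsection*{The Wasserstein distance and its properties}
The cost $\W_p^p$ is $1$-homogeneous and subadditive in the pair $(\mu,\nu)$. In particular, adding the same measure to $\mu$ and $\nu$ does not increase it. For disjoint open cubes $Q$,
\begin{equation}\label{eq:super}
\W_p^p(\mu,\nu)\ge\sum_Q\Wb_Q^p(\mu,\nu),
\end{equation}
and $\W_p^p$ may be replaced by $\Wb_{Q_1}^p$ if the cubes lie in $Q_1$, see \cite{CGPT}. For measures on a cube $Q$,
\begin{equation}\label{eq:TV}
|\W_p^p(\mu,\nu)-\W_p^p(\mu',\nu')|\le\mathrm{diam}(Q)^p\,(\|\mu-\mu'\|+\|\nu-\nu'\|).
\end{equation}
Indeed, keep the part of an optimal plan that is compatible with the new marginals, and couple the remaining mass arbitrarily. The same bound holds for $\Wb_Q^p$, with no constraint on the masses, by using the boundary for the remaining mass.

We write $\C_Q(\mu,\nu)=\W_p^p\big(\one_Q\mu,\frac{\mu(Q)}{\nu(Q)}\one_Q\nu\big)$. For a Poisson process $\N$ of intensity one on $\R^d$, set
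\[
b(R)=R^{-d}\E\,\C_{Q_R}(\N,1),\qquad\underline b(R)=R^{-d}\E\,\Wb_{Q_R}^p(\N,1),
\]
\[
\ub=\limsup_{R\to\infty}b(R),\qquad\lb=\liminf_{R\to\infty}\underline b(R).
\]
We use from \cite{GT} that $\ub<\infty$.

\subsection*{The local limit}
Given $L>0$, let $\D_n$ be the grid of open cubes of side $\ell=Ln^{-1/d}$, and let $Q_n(x)$ be the cube containing $x$.

\begin{lemma}\label{lem:local}
Fix $L>0$ and a measurable set $G$. For almost every $x\in G$ with $g(x)>0$, as $n\to\infty$,
\begin{align*}
n^{p/d}\ell^{-d}\,\E\,\C_{Q_n(x)}(\one_G\mu_n,\one_Gg)&\to g(x)f(x)^{-p/d}\,b(Lf(x)^{1/d}),\\
n^{p/d}\ell^{-d}\,\E\,\Wb^p_{Q_n(x)}(\one_G\mu_n,\one_Gg)&\to g(x)f(x)^{-p/d}\,\underline b(Lf(x)^{1/d}).
\end{align*}
\end{lemma}

\section{Proof of the upper bound}\label{sec:upper}

\begin{proposition}\label{prop:upper}
Assume Hypothesis \ref{hyp}. For every $\eps>0$ there is $\eta\in(0,1)$ such that the events $\Omega_n=\{Z_n\ge1-\eta\}$ satisfy
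\[
\limsup_{n\to\infty}n^{p/d}\E[\one_{\Omega_n}\W_p^p(\hat g_n,g)]\le\ub J+\eps .
\]
Under \eqref{eq:mom}, we also have $n^{p/d}\E[\one_{\Omega_n^c}\W_p^p(\hat g_n,g)]\to0$.
\end{proposition}

\subsection{The setup}
Let $x_*$ and $\rho_*$ be the center and radius of $B_*$, and let $u$ be the uniform probability on $B_*$. The speed limit gives $B_x(t)\subset\overline B(x,t)$ and $T(x)\ge|x-x_*|+\rho_*$. Hence $g$ has a finite $p$-th moment. Taking $t=T(x)$ in \eqref{eq:access} gives
\begin{equation}\label{eq:basic}
u\le C_*g\quad\text{for some }C_*,\qquad g\le\rho_*^{-d}A .
\end{equation}
Also $J<\infty$, because $t^p\les1+\Phi_p(t)$.

We say that a vector field $U$ \emph{represents} a signed measure $\sigma$ if
\[
\int\varphi\,d\sigma=\int\nabla\varphi\cdot U\,g\qquad\text{for all }\varphi\in C_c^\infty(\R^d).
\]
Let $u_{x,\tau}$ be the uniform probability on $B_x(\min(\tau,T(x)))$, with $u_{x,0}=\delta_x$.

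\begin{lemma}\label{lem:vel}
There are fields $v_\tau(x,\cdot)$, measurable in $(\tau,x,z)$, that represent $g(x)(u_{x,\tau}-u)$. They vanish outside $\overline B(x,T(x))$ and satisfy $\int|v_\tau(x,\cdot)|g\le g(x)T(x)$. With $a=2^dA$, the field $v=v_\tau$ satisfies
\begin{align}
|v(x,z)|&\le a(x)(\tau+|x-z|)^{1-d},\label{eq:V1}\\
g(\{z:|v(x,z)|>\lambda\})&\le g(x)a(x)^{s-1}\lambda^{-s}\qquad\text{for all }\lambda>0.\label{eq:V2}
\end{align}
\end{lemma}

The next lemma is the main estimate. It uses only these two bounds.

\begin{lemma}\label{lem:fluct}
Let $S\subset\{g>0\}$, let $a\ge1$ be a function on $S$, and set $r=(a^2/(nf))^{1/d}$. Let $\Lambda\ge1$. Let $v$ satisfy \eqref{eq:V1} with $\tau=\Lambda r(x)$ and \eqref{eq:V2} for $x\in S$, and assume $\int_S\int|v(x,z)|g(z)\,dz\,dx<\infty$. Set
\[
U_S(z)=\frac1n\sum_{i=1}^n\one_S(X_i)\frac{v(X_i,z)}{f(X_i)}-\int_Sv(x,z)\,dx .
\]
\begin{enumerate}
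\item[(i)] For $q>s$, $\E\int|U_S|^qg\les\Lambda^{-\delta}\int_Sgr^q$, where $\delta=\min(d-2,(d-1)q-d)>0$.
\item[(ii)] For every $\lambda>0$, $\E\int|U_S|^pg\les\lambda^p\big(1+\int_Sg\,\Phi_p(r/\lambda)\big)$.
\end{enumerate}
\end{lemma}

The last lemma deals with the normalization. Let $\Theta(t)=\min(|t|,|t|^p)$.

\begin{lemma}\label{lem:norm}
Under Hypothesis \ref{hyp}, the measure $g-u$ is represented by a field in $L^p(g)$, and $\E\,\Theta(Z_n-1)=o(n^{-p/d})$.
\end{lemma}

\subsection{Smoothing the sample}
Fix $M$ and $L$, and let
\[
G=\{x:\ |x|\le M,\ \ M^{-1}\le f(x),g(x)\le M,\ \ A(x)\le M\}.
\]
Call $Q\in\D_n$ \emph{good} if $|G\cap Q|\ge|Q|/2$. Let $G_n$ be the union of the sets $G\cap Q$ over good cubes, and let $S_n=\{g>0\}\setminus G_n$. By Lebesgue's density theorem, for almost every $x$ and all large $n$, the cube $Q_n(x)$ is good exactly when $x\in G$. In particular $\one_{G_n}\to\one_G$ almost everywhere.

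Let $r=\varrho\,n^{-1/d}$, where $\varrho=((2^dA)^2/f)^{1/d}$. Define a probability kernel $K$ and a field $v$ by
\begin{align*}
K(x,\cdot)&=\frac{\one_{G\cap Q}\,g}{g(G\cap Q)},&v(x,\cdot)&=\frac{g(x)}{g(G\cap Q)}\int_{G\cap Q}v_0(y,\cdot)\,dy&&\text{if $x\in G\cap Q$, $Q$ good},\\
K(x,\cdot)&=u_{x,r(x)},&v(x,\cdot)&=v_{r(x)}(x,\cdot)&&\text{if }x\in S_n .
\end{align*}
In both cases $v(x,\cdot)$ represents $g(x)(K(x,\cdot)-u)$. Set
\[
\tilde\mu=\int K(x,\cdot)\,d\mu_n(x),\qquad\tilde g=\int K(x,\cdot)g(x)\,dx .
\]
Then $U=U_{G_n}+U_{S_n}$ represents $\tilde\mu-\tilde g-(Z_n-1)u$.

The kernel moves $x\in S_n$ by at most $r(x)$, and it preserves $\one_{G_n}g$. By subadditivity, Lemma \ref{lem:local} and dominated convergence,
\begin{align}
\limsup_{n\to\infty}n^{p/d}\E\W_p^p(\mu_n,\tilde\mu)&\le\int_Ggf^{-p/d}\,b(Lf^{1/d})+\int_{G^c}g\varrho^p,\label{eq:I}\\
\limsup_{n\to\infty}n^{p/d}\W_p^p(\tilde g,g)&\le\int_{G^c}g\varrho^p .\label{eq:II}
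\end{align}
For the domination in \eqref{eq:I}, note that $G$ is bounded and that $n^{p/d}\ell^{-d}\E\,\C_Q(\one_G\mu_n,\one_Gg)\les L^pM$.

Now let $x\in G\cap Q$ with $Q$ good. We have $g(x)/g(G\cap Q)\le2M^2/|Q|$ and $|Q|^{-1}\int_Q|y-z|^{1-d}dy\les(\ell+|x-z|)^{1-d}$. So \eqref{eq:V1} holds with $\tau=\ell$ and a constant $a=C_M$. Since $s>1$, the weak $L^s(g)$ quasi-norm is equivalent to a norm, so averaging also preserves \eqref{eq:V2}, with $a=C_M$. For large $L$, Lemma \ref{lem:fluct}(i) therefore applies on $G_n$, with $q=\max(p,2)$ and $\Lambda=L/C_M$. On $S_n$ we use Lemma \ref{lem:fluct}(ii) with $\Lambda=1$ and $\lambda=\xi n^{-1/d}$, for any $\xi>0$. This gives
\begin{equation}\label{eq:III}
\limsup_{n\to\infty}n^{p/d}\E\int|U|^pg\les C_ML^{-\delta p/q}+\xi^p\Big(1+\int_{G^c}g\,\Phi_p(\varrho/\xi)\Big).
\end{equation}
The last integral is finite, because $\Phi_p(2t)\les\Phi_p(t)$.

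\subsection{Proof of Proposition \ref{prop:upper}}
Fix $\theta\in(0,1/2)$ and $\eta=\min(\theta,\theta/(4C_*))$, and write $Z=Z_n$. On $\Omega_n$, \eqref{eq:basic} gives
\[
\sigma:=\theta Zg+(Z-1)u\ge\theta g/4 .
\]
Consider the chain of measures of equal mass
\[
\mu_n+\theta Zg\ \longrightarrow\ \tilde\mu+\theta Zg\ \longrightarrow\ \tilde g+\sigma\ \longrightarrow\ g+\sigma\ \longrightarrow\ (1+\theta)Zg .
\]
The first step has length at most $\W_p(\mu_n,\tilde\mu)$, and the third at most $\W_p(\tilde g,g)$. By Lemma \ref{lem:BB}, the second has length at most $C_\theta\|U\|_{L^p(g)}$. In the last step the two measures differ by $(Z-1)(u-g)$, so its cost is at most $C_\theta|Z-1|^p$ by Lemmas \ref{lem:norm} and \ref{lem:BB}. When $Z\ge1$, this cost is also at most $(Z-1)\W_p^p(u,g)$.

Let $c_\theta=(1+\theta)^{1/p}-\theta^{1/p}$. Lemma \ref{lem:res} now shows that on $\Omega_n$,
\[
c_\theta\W_p(\mu_n,Zg)\le\W_p(\mu_n,\tilde\mu)+\W_p(\tilde g,g)+C_\theta\|U\|_{L^p(g)}+C_\theta\,\Theta(Z-1)^{1/p}.
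\]
Take $L^p(\PP)$ norms and multiply by $n^{1/d}$. Use \eqref{eq:I}--\eqref{eq:III} and Lemma \ref{lem:norm}, and let successively $n\to\infty$, $L\to\infty$, $M\to\infty$ and $\xi\to0$. Since $\W_p^p(\hat g_n,g)=Z^{-1}\W_p^p(\mu_n,Zg)$, we obtain
\[
\limsup_{n\to\infty}n^{p/d}\E[\one_{\Omega_n}\W_p^p(\hat g_n,g)]\le(1-\theta)^{-1}c_\theta^{-p}\,\ub J .
\]
Choosing $\theta$ small proves the first claim.

For the second, use $\W_p^p(\hat g_n,g)\les\sum_i|X_i|^p\one_{W_i>0}+\int|x|^pg$. On $\Omega_n^c$ we have $\sum_{j\ne i}W_j<(1-\eta)n$. This event is independent of $X_i$ and has exponentially small probability (Appendix \ref{app:conc}). Together with \eqref{eq:mom}, this concludes the proof.\qed

\section{Proof of the lower bound}\label{sec:lower}

\begin{proposition}\label{prop:lower}
For every target and every proposal, $\liminf_nn^{p/d}\W_p^p(\hat g_n,g)\ge\lb J$ almost surely.
\end{proposition}

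\begin{proof}
Fix an integer $L$, and set $F_n(\mu)=n^{p/d}\sum_{Q\in\D_n}\Wb_Q^p(\mu,g)$. By \eqref{eq:TV}, $F_n$ is Lipschitz for the total variation norm, with constant $C_L=(\sqrt dL)^p$. By \eqref{eq:super}, when $Z_n>0$,
\[
n^{p/d}\W_p^p(\hat g_n,g)\ge F_n(\hat g_n)\ge F_n(\mu_n)-C_L|Z_n-1|,
\]
and $Z_n\to1$ almost surely.

We claim that $F_n(\mu_n)-\E F_n(\mu_n)\to0$ almost surely. If each $W_i$ is replaced by $\min(W_i,M)$, then changing one sample changes $F_n$ by at most $2MC_L/n$. In that case the claim follows from McDiarmid's inequality and the Borel--Cantelli lemma. The truncation changes $F_n$ by at most $C_Ln^{-1}\sum_i(W_i-M)_+$. The mean and the almost sure limit of this quantity both equal $C_L\E(W_1-M)_+$, which tends to $0$ as $M\to\infty$. This proves the claim.

By Lemma \ref{lem:local} with $G=\R^d$ and Fatou's lemma,
\[
\liminf_{n\to\infty}\E F_n(\mu_n)\ge\int gf^{-p/d}\,\underline b(Lf^{1/d}).
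\]
Let $L\to\infty$ and use Fatou's lemma again.
\end{proof}

Take $f=g=\one_{Q_1}$ and keep only the cubes contained in $Q_1$. The last display and \eqref{eq:super} then give $\blow\ge\underline b(L)$ for every $L>0$. With Proposition \ref{prop:upper}, we get
\begin{equation}\label{eq:chain}
\lb\le\blow\le\beta_{p,d}\le\ub<\infty .
\end{equation}

\section{Equality of the constants}\label{sec:equal}

\subsection{A stationary plan without drift}
Apart from the centering, the next lemma is contained in \cite{HW}.

\begin{lemma}\label{lem:stat}
There is a measurable function $\pi(\omega,x,y)\in[0,1]$, defined for a point configuration $\omega$, a point $x\in\omega$ and $y\in\R^d$, with the following properties. It is invariant under simultaneous translation of its arguments. Writing $\pi(x,y)=\pi(\N,x,y)$, the measure $\pi(x,y)\N(dx)\,dy$ is almost surely a coupling of $\N$ and Lebesgue measure. Finally,
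\[
\E\sum_{x\in\N}\pi(x,0)|x|^p\le\lb,\qquad\E\sum_{x\in\N}\pi(x,0)\,x=0 .
\]
\end{lemma}

Define the drift
\[
V(y)=\sum_{x\in\N}\pi(x,y)(x-y).
\]
This field is a stationary function of $\N$. It is centered, and $\E|V(0)|^p<\infty$ by Jensen's inequality. Since $\N$ is ergodic, the mean ergodic theorem gives
\begin{equation}\label{eq:erg}
\E\Big|R^{-d}\int_{Q_R}V\Big|^p\longrightarrow0\qquad\text{as }R\to\infty .
\end{equation}

\subsection{Proof of Theorem \ref{thm:const}}
By \eqref{eq:chain}, it suffices to show that $\ub\le\lb$. Fix $\chi\in C_c^\infty(Q_1)$ with $0\le\chi\le1/2$ and $\bar\chi:=\int\chi>0$, and set $\chi_L=\chi(\cdot/L)$. We will prove that
\begin{equation}\label{eq:self}
\ub\le(1-\bar\chi)\,\ub+\bar\chi\,\lb .
\end{equation}
This is enough, because $\ub<\infty$. We transport $(1-\chi_L)\one_{Q_L}\N$ and $\chi_L\N$ separately, and then correct the resulting density. In this proof $L\to\infty$, and constants may depend on $\chi$.

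\medskip\noindent\emph{Step 1: the weighted part.} Let $\kappa'=\int_{Q_L}(1-\chi_L)\,d\N\big/\int_{Q_L}(1-\chi_L)$. We claim that
\begin{equation}\label{eq:step1}
\E\W_p^p\big((1-\chi_L)\one_{Q_L}\N,\ \kappa'(1-\chi_L)\one_{Q_L}\big)\le\big((1-\bar\chi)\ub+o(1)\big)L^d .
\end{equation}
Consider IS with $f=\one_{Q_1}$ and $g=\one_{Q_1}(1-\chi)/(1-\bar\chi)$, for which $J=1$. Given $\N(Q_L)=n$, the cost in \eqref{eq:step1} has the law of $(1-\bar\chi)nL^pZ_n\W_p^p(\hat g_n,g)$. The weights and the distance are bounded, and $Z_n\le1+\eps$ outside an event of exponentially small probability. So Proposition \ref{prop:upper} gives $\E[Z_n\W_p^p(\hat g_n,g)]\le(\ub+o(1))n^{-p/d}$. Finally, $|\N(Q_L)-L^d|\le\eps L^d$ outside an event of exponentially small probability, and the cost is always at most $CL^p\N(Q_L)$. This proves \eqref{eq:step1}.

\medskip\noindent\emph{Step 2: the stationary part.} The plan $\chi_L(x)\pi(x,y)\N(dx)\,dy$ couples $\chi_L\N$ with the density
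\[
\lambda(y)=\sum_{x\in\N}\chi_L(x)\pi(x,y).
\]
By stationarity, for every measurable $\phi\ge0$,
\begin{equation}\label{eq:campbell}
\E\int\sum_{x\in\N}\chi_L(x)\pi(x,y)\phi(|x-y|)\,dy=\bar\chi L^d\,\E\sum_{x\in\N}\pi(x,0)\phi(|x|).
\end{equation}
So the expected cost of this plan is at most $\bar\chi\lb L^d$.

Some mass may land outside $Q_L$. It has then traveled at least $\delta L$, where $\delta=\mathrm{dist}(\mathrm{supp}\,\chi,\partial Q_1)$. We spread this mass uniformly over $Q_L$ instead, which multiplies its cost by at most $(\sqrt d/\delta)^p$. By \eqref{eq:campbell} with $\phi(t)=t^p\one_{t\ge\delta L}$, the extra expected cost is $o(L^d)$. Hence, for a random constant $t_L\ge0$,
\begin{equation}\label{eq:step2}
\E\W_p^p\big(\chi_L\N,\ (\lambda+t_L)\one_{Q_L}\big)\le(\bar\chi\lb+o(1))L^d .
\end{equation}

\medskip\noindent\emph{Step 3: the correction.} Steps 1 and 2 send $\one_{Q_L}\N$ to
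\[
m=(1+t_L+h)\one_{Q_L},\qquad h=(\kappa'-1)(1-\chi_L)+\lambda-\chi_L .
\]
Let $\kappa=\N(Q_L)/L^d$. We show that $\E\W_p^p(m,\kappa\one_{Q_L})=o(L^d)$.

Since $\sum_x\pi(x,y)=1$, Taylor's formula gives
\[
\big|L(\lambda(y)-\chi_L(y))-\nabla\chi(y/L)\cdot V(y)\big|\le C\sum_{x\in\N}\pi(x,y)\,|x-y|\min\Big(1,\frac{|x-y|}L\Big).
\]
The law of the right-hand side does not depend on $y$. It tends to $0$ in $L^p(\PP)$, by Jensen's inequality and dominated convergence. Moreover, the moments of Poisson integrals give $\E|L(\kappa'-1)|^p\le CL^{p-pd/2}$, which tends to $0$ because $d\ge3$. Therefore
\[
H_L(y):=L\,h(Ly)=\nabla\chi(y)\cdot V(Ly)+o(1)\qquad\text{in }L^p(\PP\otimes\one_{Q_1}).
\]
In particular $H_L$ is bounded in this space.

Cut $Q_1$ into $k^d$ equal cubes, and let $\overline H_L$ be the function equal on each cube to the average of $H_L$ there. The oscillation of $\nabla\chi$ on each cube is at most $C/k$. So \eqref{eq:erg} and stationarity give
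\[
\limsup_{L\to\infty}\E\int_{Q_1}|\overline H_L|^p\le Ck^{-p}.
\]
On $Q_L$, the function $m-\kappa$ equals $h$ minus its mean. Apply Lemma \ref{lem:div} to $H_L-\overline H_L$ on each small cube, and to $\overline H_L$ minus its mean on $Q_1$. After rescaling, we obtain a field $U$ on $Q_L$ such that $\int_{Q_L}\varphi\,(m-\kappa)=\int_{Q_L}\nabla\varphi\cdot U$ for smooth $\varphi$, and
\[
L^{-d}\int_{Q_L}|U|^p\les k^{-p}\int_{Q_1}|H_L|^p+\int_{Q_1}|\overline H_L|^p .
\]
On $\{\kappa\ge1/2\}$, Lemma \ref{lem:BB} gives $\W_p^p(m,\kappa\one_{Q_L})\les\int_{Q_L}|U|^p$. The complementary event has exponentially small probability, and there the cost is at most $CL^{p+d}$. Thus $\limsup_LL^{-d}\E\W_p^p(m,\kappa\one_{Q_L})\le Ck^{-p}$ for every $k$, as required.

\medskip
By subadditivity, \eqref{eq:step1} and \eqref{eq:step2},
\[
L^{-d}\E\W_p^p(\one_{Q_L}\N,m)\le(1-\bar\chi)\ub+\bar\chi\lb+o(1).
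\]
Step 3 and the triangle inequality now give \eqref{eq:self}.\qed

\subsection{Proof of Theorem \ref{thm:main}}
All the constants in \eqref{eq:chain} are equal, so \eqref{eq:liminf} is Proposition \ref{prop:lower}. Assume Hypothesis \ref{hyp}, and set $Y_n=n^{p/d}\W_p^p(\hat g_n,g)$ and $c=\beta_{p,d}J<\infty$. By \eqref{eq:liminf} and dominated convergence, $\E(c-Y_n)_+\to0$. With $\Omega_n$ as in Proposition \ref{prop:upper}, we have $\PP(\Omega_n)\to1$ and
\[
\E[\one_{\Omega_n}|Y_n-c|]\le\E[\one_{\Omega_n}(Y_n-c)]+2\E(c-Y_n)_+\le\eps+o(1).
\]
This gives convergence in probability. Under \eqref{eq:mom} we also have $\E[\one_{\Omega_n^c}Y_n]\to0$, which gives convergence in $L^1$.\qed

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

Let $\mathsf m$ be the law of $1/f_0$ under Lebesgue measure on $Q_1$. Partition $Q_1$, up to a null set, into infinitely many cubes $C_1,C_2,\dots$. Cut $C_j$ into $k_j^d$ equal cells, and define $f$ on each cell as $f_0$ composed with the homothety from that cell onto $Q_1$. Then $f$ is equimeasurable with $f_0$. It suffices to find, for each $j$, integers $n\ge j$ and $k_j$ such that $n^{p/d}\E\W_p^p(\hat g_n,g)\ge j$, whatever the other $k_i$ are.

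\subsection{A dual bound}
Let $I\subset(0,\infty)$ be a compact interval, and let $0<N<\infty$ satisfy $N\ge\int_Iw^{s-1}d\mathsf m(w)$. Set $\rho_w=c\,(w^s/N)^{1/d}$, where $c$ is defined by $|B(0,2c)|=1/2$. Let $\psi_w\ge0$, $w\in I$, be uniformly bounded continuous functions supported in $\overline B(0,\rho_w)$, and set $\psi_w=0$ for $w\notin I$. Write $\psi^*(y)=\sup_x(\psi(x)-|x-y|^p)\ge\psi(y)$, and
\[
\Gamma=\int_I\Big(\frac12\psi_w(0)-\frac1w\int(\psi_w^*-\psi_w)\Big)d\mathsf m(w).
\]
We claim that if the cells of $C_j$ have diameter at most $n^{-1/d}\min_I\rho_w$, then
\begin{equation}\label{eq:dual}
n^{p/d}\E\W_p^p(\hat g_n,g)\ge|C_j|\,\Gamma-o(1),
\end{equation}
where the error tends to $0$ as $n\to\infty$, uniformly in the $k_i$.

Set $\varphi_i(x)=n^{-p/d}\one_{C_j}(X_i)\psi_{W_i}(n^{1/d}(x-X_i))$, $\varphi=\max_{i\le n}\varphi_i$ and $\varphi^-=\max_{i<n}\varphi_i$. We have $\W_p^p(\hat g_n,g)\ge\int\varphi\,d\hat g_n-\int\varphi^*g$ and $\varphi^*-\varphi\le\sum_i(\varphi_i^*-\varphi_i)$. Hence
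\[
\W_p^p(\hat g_n,g)\ge\int\varphi\,d(\mu_n-g)-|Z_n-1|\sup\varphi-\sum_i\int(\varphi_i^*-\varphi_i).
\]
The law of $Z_n$ does not depend on the $k_i$, so the middle term has mean $o(n^{-p/d})$ uniformly. The last sum has mean $n^{-p/d}|C_j|\int_Iw^{-1}\int(\psi_w^*-\psi_w)\,d\mathsf m$. For the first term, exchangeability gives $\E\int\varphi\,d\mu_n=\E[W_n\varphi(X_n)]$, and $\E\int\varphi_n=O(n^{-1-p/d})$. Therefore
\[
\E\int\varphi\,d(\mu_n-g)\ge n^{-p/d}\int_{C_j}\psi_{w(x)}(0)\,\PP(\varphi^-(x)=0)\,dx-O(n^{-1-p/d}).
\]
Every cell meeting $\overline B(x,n^{-1/d}\rho_w)$ lies in the ball of twice that radius. A union bound thus gives
\[
\PP(\varphi^-(x)>0)\le\int_I\frac{|B(0,2\rho_w)|}w\,d\mathsf m(w)\le\frac12 .
\]
This proves \eqref{eq:dual}. It remains to make $\Gamma$ arbitrarily large. We can then choose $n$, and finally $k_j$.

\subsection{Choice of the test functions}
Note that $s/d=s-1$.

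Suppose first that $\int w^{s-1}d\mathsf m=\infty$, which is always the case if $p<s$. Since $\E\W_p^p\ge(\E\W_1)^p$, it is enough to use \eqref{eq:dual} with exponent $1$. Take $I=[1,R]$, $N=\int_Iw^{s-1}d\mathsf m$ and $\psi_w(x)=(\rho_w-|x|)_+$. Then $\psi_w^*=\psi_w$, and $\Gamma=\frac c2N^{1-1/d}\to\infty$ as $R\to\infty$.

In the remaining case, $p=s$, $N:=\int w^{s-1}d\mathsf m<\infty$ and $\int w^{s-1}\log(e+w)\,d\mathsf m=\infty$. Let $r_w=w^{1/d}$ and
\[
\Lambda_w=\log(\rho_w/r_w)=\tfrac{s-1}d\log w+O(1).
\]
Take $I=[R_0,R]$, with $R_0$ such that $\Lambda_w\ge1$ for $w\ge R_0$. For a small $\eps>0$, set
\[
\alpha_w=\eps w^{s-1},\qquad\psi_w(x)=\alpha_w\log_+\frac{\rho_w}{\max(|x|,r_w)} .
\]
This function is $(\alpha_w/r_w)$-Lipschitz. So only points with $|x-y|\le(\alpha_w/r_w)^{d-1}=\eps^{d-1}r_w\le r_w/2$ matter in the supremum defining $\psi_w^*(y)$. On $B(y,r_w/2)$, the Lipschitz constant of $\psi_w$ is at most $K=2\alpha_w/\max(|y|,r_w)$. Since $\sup_{t\ge0}(Kt-t^s)\le K^d$, we obtain
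\[
\int(\psi_w^*-\psi_w)\le\int_{|y|\le2\rho_w}\frac{(2\alpha_w)^d}{\max(|y|,r_w)^d}\,dy\les\eps^dw^s\Lambda_w .
\]
As $\psi_w(0)=\eps w^{s-1}\Lambda_w$, for small $\eps$ we get $\Gamma\ge\frac\eps4\int_Iw^{s-1}\Lambda_w\,d\mathsf m$. This tends to infinity as $R\to\infty$.\qed

\section{Proofs of the technical lemmas}\label{sec:tech}

\subsection{Proof of Lemma \ref{lem:examples}}
We parametrize the balls by $\sigma=t/T(x)\in[0,1]$. The requirements become a speed at most $T(x)$, and $|B|\,g\ge g(x)(\sigma T)^d/A$ on the ball $B$ with parameter $\sigma$.

(a) The John condition provides $x_*\in\Omega$ and $c>0$ such that each $x\in\Omega$ is joined to $x_*$ by a $c^{-1}$-Lipschitz curve $\gamma:[0,1]\to\Omega$ with $B(\gamma(\sigma),c\sigma)\subset\Omega$. These curves form a compact set, so they can be selected measurably. Take $B=B(\gamma(\sigma),c\sigma/2)$ and $T=c^{-1}+c$. For $z\in B$ we have $\mathrm{dist}(z,\partial\Omega)\ge c\sigma/2$ and $|x-z|\le\sigma T$. Hence $\mathrm{dist}(x,\partial\Omega)\le C\,\mathrm{dist}(z,\partial\Omega)$, and $g(x)\le Cg(z)$.

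(b) We have $g\asymp(1+|x|)^{-d}H(\|x\|)$ with $H$ positive, bounded and nonincreasing. For a small $c>0$, take
\[
B=B\big((1-\sigma)x,\ c\sigma(1+(1-\sigma)|x|)\big),\qquad T=2(1+|x|).
\]
For $z\in B$ we have $\|z\|\le(1-\sigma/2)\|x\|+\sigma/2\le\max(\|x\|,1)$, and $1+|z|\le2(1+(1-\sigma)|x|)$. Therefore $|B|g(z)\ge c'\sigma^dH(\|x\|)\asymp g(x)(\sigma T)^d$.

Finally, a log-concave density is bounded, and it is bounded below on some ball $B_*$. Take $B=(1-\sigma)x+\sigma B_*$ and $T=C(1+|x|)$. On $B$ we have $g\ge\min(g(x),\inf_{B_*}g)\ge cg(x)$, and $|B|=\sigma^d|B_*|$. So $A=C'T^d$ works.\qed

\subsection{Proof of Lemma \ref{lem:local}}
Let $x\in G$ be a Lebesgue point of both $f$ and $\one_Gg$, with $g(x)>0$, and let $Q=Q_n(x)$. Replace all the weights of $\one_{G\cap Q}\mu_n$ by giving weight $w(x)$ to every sample in $Q$. The expected change in total variation is $\int_Q|\one_Gg-w(x)f|=o(\ell^d)$.

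Next, each $\one_Q\delta_{X_i}$ can be coupled with a Poisson process of intensity $f(x)\one_Q$, with expected total variation error at most $\int_Q|f-f(x)|+C(f(x)\ell^d)^2=o(\ell^d)$. Do this independently for each $i$. We obtain a Poisson process $\mathcal P$ of intensity $nf(x)\one_Q$ such that
\[
\E\Big\|\one_{G\cap Q}\,\mu_n-\frac{w(x)}n\mathcal P\Big\|=o(\ell^d).
\]
We also have $\int_Q|\one_Gg-g(x)|=o(\ell^d)$. It follows that the normalized second marginals in the definition of $\C_Q$ differ by $o(\ell^d)$ in expectation too.

By \eqref{eq:TV}, replacing the pair $(\one_G\mu_n,\one_Gg)$ by $(\frac{w(x)}n\mathcal P,g(x))$ changes either expected cost by $o(\ell^{p+d})=o(n^{-p/d}\ell^d)$. Dilate space by the factor $(nf(x))^{1/d}$. The cube gets side $R=Lf(x)^{1/d}$, and the expected Poisson cost for $\C_Q$ is
\[
\frac{w(x)}n(nf(x))^{-p/d}R^d\,b(R)=g(x)\ell^d(nf(x))^{-p/d}\,b(R).
\]
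The same identity holds for $\Wb_Q^p$, with $\underline b$ in place of $b$.\qed

\subsection{Proof of Lemma \ref{lem:vel}}
The measure $u_{x,t}$ is the law of $\gamma_x(t)+\rho_x(t)Y$, with $Y$ uniform in the unit ball. Differentiating in $t$ shows that $g(x)(u_{x,\tau}-u)$ is represented by
\[
v_\tau(x,z)=-\int_{\min(\tau,T(x))}^{T(x)}\Big(\gamma_x'(t)+\rho_x'(t)\frac{z-\gamma_x(t)}{\rho_x(t)}\Big)k_t(z)\,dt,\qquad k_t(z)=\frac{g(x)\one_{B_x(t)}(z)}{g(z)|B_x(t)|}.
\]
Set $k_t=0$ for $t>T(x)$. The vector in parentheses has norm at most $1$ on $B_x(t)$. Moreover $\int k_tg\le g(x)$, and \eqref{eq:access} gives $k_t\le At^{-d}\one_{|z-x|\le t}$ almost everywhere. This yields the support condition, the $L^1$ bound, and $|v_\tau|\le A\max(\tau,|x-z|)^{1-d}$, hence \eqref{eq:V1}.

Given $\lambda$, choose $\sigma$ with $A\sigma^{1-d}=\lambda/2$. Where $|v_\tau|>\lambda$, we must have $\int_0^\sigma k_t\,dt>\lambda/2$. By Markov's inequality, this set has $g$-measure at most $2g(x)\sigma/\lambda=g(x)(2^dA)^{s-1}\lambda^{-s}$.\qed

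\subsection{Proof of Lemma \ref{lem:fluct}}
For fixed $z$, $U_S(z)$ is a centered sum of $n$ independent copies of $Y=\one_S(X)v(X,z)/(nf(X))$.

(i) By \eqref{eq:V1}, $|v|\le a\tau^{1-d}$. Integrating \eqref{eq:V2} up to this level gives, for $q>s$,
\begin{equation}\label{eq:vq}
\int|v(x,z)|^qg(z)\,dz\les g(x)\,a^{q-1}\tau^{d-(d-1)q}.
\end{equation}
We apply \eqref{eq:ros}. Since $a/(nf)\le r^d$, its first term contributes
\[
\int n\E|Y|^q\,g(z)\,dz\les\int_Sg\Big(\frac a{nf}\Big)^{q-1}(\Lambda r)^{d-(d-1)q}\le\Lambda^{d-(d-1)q}\int_Sgr^q .
\]
If $q>2$, we must also bound $(n\E|Y|^2)^{q/2}$. We have $n\E|Y|^2=\int_Sk(x,z)\,dx$, where
\[
k(x,z)=\frac{|v(x,z)|^2}{nf(x)}\le r(x)^d\,(r(x)+|x-z|)^{2-2d}.
\]
Because $d>2$, for every $R>0$,
\[
\int_{\{r\le R\}}k(x,z)\,dx\le\int\min\big(|y|^{2-d},R^d|y|^{2-2d}\big)\,dy\les R^2 .
\]
Lemma \ref{lem:hed} with $\phi=Cr^2$ gives $(n\E|Y|^2)^{q/2}\les\int_Sr^{q-2}k\,dx$. Integrate against $g(z)\,dz$ and use \eqref{eq:vq} with exponent $2$. This bounds the second contribution by a multiple of
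\[
\int_Sg\,r^{q-2}\frac a{nf}(\Lambda r)^{2-d}\le\Lambda^{2-d}\int_Sgr^q .
\]

(ii) For $p>s$ this follows from (i). Let $p\le s$, so that $p<2$, and set $\Psi(t)=\min(t^2,t^p)$. Split $Y$ according to whether $|Y|\le\lambda$. Use the variance for the small part and \eqref{eq:ros} for the large part. Since $t^{p/2}\le1+t$, we get
\[
\E|U_S(z)|^p\les\big(n\E[|Y|^2\one_{|Y|\le\lambda}]\big)^{p/2}+n\E[|Y|^p\one_{|Y|>\lambda}]\le\lambda^p\big(1+n\E\Psi(|Y|/\lambda)\big).
\]
For fixed $x$, \eqref{eq:V1} gives $|v|/(nf\lambda)\le r/\lambda$. By \eqref{eq:V2} and $d(s-1)=s$,
\[
nf(x)\int\Psi\Big(\frac{|v(x,z)|}{nf(x)\lambda}\Big)g(z)\,dz\le g(x)\Big(\frac r\lambda\Big)^s\int_0^{r/\lambda}\Psi'(t)\,t^{-s}dt\les g(x)\,\Phi_p(r/\lambda).
\]
Indeed, the integral in $t$ converges at $0$ since $s<2$. It is bounded if $p<s$, and it grows logarithmically if $p=s$. Integrating over $x\in S$ and using $\int g=1$ gives (ii).\qed

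\subsection{Proof of Lemma \ref{lem:norm}}
The field $\bar v(z)=\int v_0(x,z)\,dx$ represents $g-u$. Suppose that $A(x)^2T(x)\le R$ and $v_0(x,z)\ne0$. Then $|x-z|\le T(x)\le R$ and $A(x)\le(R/|x-z|)^{1/2}$. By \eqref{eq:V1},
\[
\int_{\{A^2T\le R\}}|v_0(x,z)|\,dx\les R^{1/2}\int_{|y|\le R}|y|^{1/2-d}dy\les R .
\]
Lemma \ref{lem:hed} gives $|\bar v(z)|^p\les\int(A^2T)^{p-1}|v_0(x,z)|\,dx$. Hence $\int|\bar v|^pg\les\int(A^2T)^{p-1}Tg<\infty$.

Now let $W=W_1$ and $\alpha=1+\max(p,s)/d$. By \eqref{eq:basic} and Hypothesis \ref{hyp}, $\E W^\alpha=\int g(g/f)^{\alpha-1}<\infty$.

If $p\le s$, then $\alpha=s<2$. Splitting the weights at a level $M$ and using \eqref{eq:ros}, we get
\[
\|Z_n-1\|_{L^s}\les Mn^{-1/2}+n^{-1/d}\|W\one_{W>M}\|_{L^s}.
\]
Thus $\|Z_n-1\|_{L^s}=o(n^{-1/d})$, which is enough.

If $p>s$, then $1<\alpha<p$. Split the weights at the level $n$, and use $\Theta(t+t')\les|t|^p+|t'|$. By \eqref{eq:ros},
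\[
\E\,\Theta(Z_n-1)\les\E[W\one_{W>n}]+n^{1-p}\E[W^p\one_{W\le n}]+\one_{p>2}\big(n^{-1}\E[W^2\one_{W\le n}]\big)^{p/2}.
\]
The first two terms are $o(n^{1-\alpha})=o(n^{-p/d})$ by dominated convergence. The third is $O(n^{-\frac p2\min(1,p/d)})$, which is $o(n^{-p/d})$ because $p>2$ and $d>2$.\qed

\subsection{Proof of Lemma \ref{lem:stat}}
Choose, measurably in $\omega$, an optimal plan for $\Wb_{Q_R}^p(\omega,1)$, and restrict it to $Q_R\times Q_R$. The restriction has the form $\alpha_R(\omega,x,y)\,\omega(dx)\,dy$, with $\sum_x\alpha_R\le1$ and $\int\alpha_R\,dy\le1$. Extend $\alpha_R$ by zero and average over translations:
\[
\pi_R(\omega,x,y)=R^{-d}\int\alpha_R(\omega-z,x-z,y-z)\,dz .
\]
This function is translation invariant, and
\begin{equation}\label{eq:sub}
\sum_{x\in\omega}\pi_R(\omega,x,y)\le1,\qquad\int\pi_R(\omega,x,y)\,dy\le1,\qquad\E\sum_{x\in\N}\pi_R(\N,x,0)|x|^p\le\underline b(R).
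\end{equation}
Lebesgue mass at distance more than $\sqrt R$ from $\partial Q_R$ pays at least $R^{p/2}$ per unit if it is matched to the boundary. Therefore
\begin{equation}\label{eq:mass}
\E\sum_{x\in\N}\pi_R(\N,x,0)\ge1-2dR^{-1/2}-\underline b(R)R^{-p/2}.
\end{equation}

Let $\mathbb M(d\omega,dx)=\PP(\N\in d\omega)\,\omega(dx)$. This measure is translation invariant, and $\mathbb M(|x|\le K)<\infty$ for every $K$. Choose $R\to\infty$ along a sequence such that $\underline b(R)\to\lb$ and $\pi_R(\cdot,\cdot,0)$ converges weakly-$*$ in $L^\infty(\mathbb M)$. Call the limit $\pi(\cdot,\cdot,0)$, and set $\pi(\omega,x,y)=\pi(\omega-y,x-y,0)$. Then $\pi_R(\cdot,\cdot,y)$ converges weakly-$*$ to $\pi(\cdot,\cdot,y)$ for every $y$. Test against nonnegative functions supported in $\{|x|\le K\}$, and use Fatou's lemma for the integral in $y$. This shows that $\pi$ satisfies \eqref{eq:sub} almost everywhere, with $\lb$ in place of $\underline b(R)$.

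The part of the sum in \eqref{eq:mass} with $|x|>K$ has mean at most $\underline b(R)K^{-p}$. So no mass is lost in the limit, and $\E\sum_x\pi(x,0)=1$. The first inequality in \eqref{eq:sub} is therefore an equality almost surely. By stationarity,
\[
\E\sum_{x\in\N\cap Q_1}\int\pi(x,y)\,dy=\E\sum_{x\in\N}\pi(x,0)=1=\E\N(Q_1),
\]
so the second is an equality as well.

Finally, replace $\pi(\omega,x,y)$ by $\frac12\big(\pi(\omega,x,y)+\pi(-\omega,-x,-y)\big)$. Since $-\N$ has the same law as $\N$, all the properties above are preserved, and the mean displacement becomes zero.\qed

\appendix

\section{Concentration inequalities}\label{app:conc}

For iid random vectors $Y_i$ in $\R^d$ and $q\ge1$, the inequalities of von Bahr--Esseen \cite{vBE} and Rosenthal \cite{Ro} give
\begin{equation}\label{eq:ros}
\E\Big|\sum_{i=1}^n(Y_i-\E Y_i)\Big|^q\les n\E|Y_1|^q+\one_{q>2}\big(n\E|Y_1|^2\big)^{q/2}.
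\end{equation}
McDiarmid's inequality concerns a function $F$ of $n$ independent variables. If changing one variable changes $F$ by at most $c/n$, then $\PP(|F-\E F|>t)\le2e^{-2nt^2/c^2}$.

Finally, let the $W_i\ge0$ be iid with mean $1$, and let $\eta>0$. Then $\E e^{-t(W_1-1+\eta)}<1$ for small $t>0$. By Chernoff's bound, $\PP(W_2+\dots+W_n<(1-\eta)n)$ decays exponentially in $n$.

\section{Functional inequalities and transport}

The first lemma is the usual comparison with a negative Sobolev norm, as in \cite{Pe,GT}.

\begin{lemma}\label{lem:BB}
Let $g\ge0$ be integrable. Let $m,m'$ be measures of equal mass with finite $p$-th moments, and assume $m'\ge cg$ for some $c>0$. If $\int\varphi\,d(m-m')=\int\nabla\varphi\cdot Ug$ for all $\varphi\in C_c^\infty(\R^d)$, then
\[
\W_p(m,m')\le p\,c^{1/p-1}\|U\|_{L^p(g)} .
\]
\end{lemma}

\begin{proof}
For $p=1$ this is Kantorovich duality. For $p>1$, the curve $m_t=(1-t)m+tm'\ge ctg$ solves the continuity equation with flux $-Ug$. Its velocity has norm at most $(ct)^{1/p-1}\|U\|_{L^p(g)}$ in $L^p(m_t)$. The time integral of this norm bounds $\W_p(m,m')$, by \cite[Theorem 8.3.1]{AGS}.
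\end{proof}

The second is a variant of a standard absorption trick, see for instance \cite{GHO}.

\begin{lemma}\label{lem:res}
If $\W_p(\mu,\nu)<\infty$ and $\theta>0$, then
\[
\big((1+\theta)^{1/p}-\theta^{1/p}\big)\W_p(\mu,\nu)\le\W_p(\mu+\theta\nu,(1+\theta)\nu).
\]
\end{lemma}

\begin{proof}
Apply the triangle inequality to $(1+\theta)\mu$, $\mu+\theta\nu$ and $(1+\theta)\nu$. The first two measures are at distance at most $\theta^{1/p}\W_p(\mu,\nu)$.
\end{proof}

\begin{lemma}\label{lem:div}
Let $h\in L^p(Q)$ have zero mean on a cube $Q$ of side $\ell$. There is a field $U$ on $Q$ such that $\int_Q\varphi h=\int_Q\nabla\varphi\cdot U$ for all smooth $\varphi$, and $\|U\|_{L^p(Q)}\les\ell\|h\|_{L^p(Q)}$.
\end{lemma}

\begin{proof}
Let $h_i$ be the average of $h$ in the first $i$ variables, so that $h_0=h$ and $h_d=0$. The function $h_{i-1}-h_i$ has zero mean in $x_i$. Take for $-U_i$ its primitive in $x_i$ that vanishes on the two corresponding faces.
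\end{proof}

\begin{lemma}\label{lem:hed}
Let $k,\phi\ge0$ be finite measurable functions such that $\int_{\{\phi\le R\}}k\le R$ for every $R>0$. Then $(\int k)^q\le2^q\int\phi^{q-1}k$ for every $q\ge1$.
\end{lemma}

\begin{proof}
If $0<2R\le\int k$, then $\int_{\{\phi>R\}}k\ge R$, so $\int\phi^{q-1}k\ge R^q$. Take the supremum over such $R$.
\end{proof}

\end{document}
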